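\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, bbm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[margin=0.9in]{geometry}

\newcommand{\Or}{\mathcal{O}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\dd}[1]{\frac{d#1}{2\pi\I}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sj}{\mathsf{j}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\braket}[2]{\left\langle #1 \,\middle|\, #2 \right\rangle}
\newcommand{\ketbra}[2]{\left| #1 \right\rangle \left\langle #2 \right|}

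\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Stationary half-space last passage percolation\\ via inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Betea, Ferrari and Occelli on stationary half-space last passage percolation (LPP) with exponential weights: the exact distribution at finite size and its limit under critical scaling. We obtain their formulas in the original form and for all values of the parameters. The proof takes no correlation kernel as input and needs no analytic continuation in the boundary parameters. The integrated distribution function is an integral over a cube, and inclusion--exclusion together with Schur's Pfaffian identity turns it into a Fredholm Pfaffian with a border of two rows. The limit then follows from dominated convergence and convexity.
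\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.} The limit law of a growth model in the Kardar--Parisi--Zhang (KPZ) class depends on the initial condition and on the geometry. On the full line, stationary data lead to the Baik--Rains distributions~\cite{BR00,FS06,BFP10}. On the half-line, point-to-point models show a transition between GSE, GOE and Gaussian fluctuations as the boundary gets stronger~\cite{BR01b,SI04,BBCS18}. The stationary half-space problem was solved by Betea, Ferrari and Occelli~\cite{BFO20} for last passage percolation (LPP) with exponential weights. They computed the law of the passage time at finite size (their Theorem~2.4) and its critical limit (their Theorem~2.7), a family of distributions indexed by the boundary strength and by the distance to the diagonal. This paper gives a new proof of both theorems.

The proof in~\cite{BFO20} starts from the correlation kernel of the Pfaffian Schur process and takes its exponential limit. This gives a Fredholm Pfaffian for a model with diagonal parameter $\alpha$ and first-row parameter $\beta>\max\{0,-\alpha\}$. The shift argument of~\cite{BR00,FS06} removes the corner weight, and it remains to send $\beta$ to $-\alpha$. Most of the work is in this last step. The kernel is decomposed twice, divergent scalar products are shown to cancel, and each remaining term is continued analytically in $(\alpha,\beta)$.

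The same scheme was later used for multipoint distributions~\cite{BFO22}, for geometric weights~\cite{Ze25} and for the log-gamma polymer~\cite{ZZ26}; for the KPZ equation see~\cite{BKL20}. Two recent papers avoid the shift. Emrah, Ferrari and Liu~\cite{EFL25} do so in full space, through a two-point Schur process kernel which they continue analytically. Occelli and Zeng~\cite{OZ26} do so for half-space geometric LPP with the endpoint on the diagonal. They also cover non-product stationary measures, which they reach by continuing the Pfaffian kernel of an enlarged model. We know of no earlier proof of the two theorems of~\cite{BFO20} that avoids the continuation.

The divergences have a simple origin. The first row enters through the function $e^{-\beta x}$, and a Fredholm expansion integrates it over $(s,\infty)$. In the probability one wants to compute, it is integrated over $[0,s]$ only. We therefore leave it on $[0,s]$ and set $\beta=-\alpha$ from the start. With $L$ the stationary passage time, the proof has three steps.
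\begin{enumerate}
\item By the RSK correspondence, $\E(s-L)_+$ is the integral over a cube $[0,s]^m$ of an exponential times a function $p$. Apart from a crude growth bound, all we need about $p$ is its Laplace transform, which is the normalizing constant of the model.
\item We write $\Id_{[0,s]}=1-\Id_{(s,\infty)}$ in every variable \emph{except the first}. By Schur's identity, the $k$-th term of the expansion is a Pfaffian of size $2k+2$.
\item We integrate the first variable over $[0,s]$. This one integral produces all the correction terms in the formula of~\cite{BFO20}.
\end{enumerate}
Since $\E(s-L)_+$ is convex in $s$, no derivative has to be estimated in the asymptotic analysis.

The only fact about LPP that we quote is the classical RSK identity of Proposition~\ref{prop:RSK}, which also underlies the kernel quoted in~\cite{BFO20}. Several ideas come from earlier work. A corner weight of rate zero is the degenerate form of the shift argument. Borodin and Rains~\cite{BoR05} used Schur's identity to compute the Pfaffian Schur kernel. Correlation functions were extracted from ratios of partition functions by Aggarwal~\cite{Agg15} and, in the Pfaffian case, by Ghosal~\cite{Gho19}; step~2 is close to these in spirit. The rank-two computation in the Appendix is standard, see~\cite{IS13,BFO20}. What we add is the partial expansion and the resulting bordered Pfaffian, in which the key cancellation of~\cite{BFO20} is a row operation. We do not revisit the degeneration of the limit law to the Baik--Rains distribution, which is a separate result of~\cite{BFO20}.

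\paragraph{Outline.} Section~\ref{sec:results} contains the model and the two theorems. The finite size formula is proven in Section~\ref{sec:finite} and the limit theorem in Section~\ref{sec:asymp}. Appendix~\ref{sec:pf} collects the general facts on Pfaffians that we use.

\paragraph{Notations.} Given a contour $C$ and a finite set $A$, we write $C[A]$ for the union of $C$ with one small counter-clockwise circle around each point of $A$. Kernels act on functions on $(s,\infty)$. The bilinear pairing of (vector-valued) functions on this interval is $\braket{\cdot}{\cdot}$, and $\ketbra{f}{g}$ is the kernel $f(x)g(y)^t$. We set $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
\begin{equation}
\sigma(z,w)=\frac{z-w}{z+w},\qquad \Pi(z_1,\dots,z_k)=\prod_{i<j}\sigma(z_i,z_j).
\end{equation}
We often use that $\sigma(w,z)=-\sigma(z,w)$ and $\sigma(-z,w)=\sigma(z,-w)=1/\sigma(z,w)$.

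\section{Model and main results}\label{sec:results}

\subsection{The stationary half-space model}

Fix $\alpha\in(-1/2,1/2)$. Let $\omega_{i,j}$, $1\le j\le i$, be independent, with $\omega_{1,1}=0$ and all other weights exponentially distributed. The rate is $\frac12+\alpha$ on the diagonal $i=j$, it is $\frac12-\alpha$ in the first row $j=1$, and it is $1$ elsewhere. For $0\le n\le N-1$ the last passage time is
\begin{equation}
L_{N,N-n}=\max_{\pi}\sum_{(i,j)\in\pi}\omega_{i,j},
\end{equation}
where $\pi$ ranges over the up-right paths from $(1,1)$ to $(N,N-n)$ that stay in $\{j\le i\}$.

\subsection{Finite time distribution}\label{sec:def}

The formula is built from two functions and a contour. Let
\begin{equation}\label{eq:phi}
\phi_\pm(z)=\left(\frac{\frac12+z}{\frac12-z}\right)^{N-1}\left(\tfrac12\mp z\right)^{\pm n},\qquad\text{so that}\quad \phi_+(z)\phi_-(-z)=1,
\end{equation}
and let $C$ be a counter-clockwise circle around $1/2$ contained in $\{|\alpha|<\Re z<1\}$. Put $C_1=C$, $C_2=C[-\alpha]$, $\rho(z)=\phi_-(z)\phi_-(-z)$ and
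\begin{equation}\label{eq:U}
U_1(z)=\phi_+(z)\frac{z-\alpha}{2z},\qquad U_2(z)=-\frac{\phi_-(z)}{z+\alpha},\qquad r(z)=2zU_2(z)U_2(-z)=-\frac{2z\rho(z)}{z^2-\alpha^2}.
\end{equation}
The anti-symmetric $2\times2$ kernel $\Kb$ is
\begin{equation}\label{eq:K}
\Kb_{ij}(x,y)=\int_{C_i}\dd{z}\int_{C_j}\dd{w}\,U_i(z)U_j(w)\sigma(z,w)e^{-xz-yw}+\Id_{i=j=2}\,\varepsilon(x,y),
\end{equation}
where $\varepsilon=\varepsilon_0+\varepsilon_1$ and
\begin{equation}
\varepsilon_0(x,y)=-\sgn(x-y)\rho(\alpha)e^{\alpha|x-y|},\qquad \varepsilon_1(x,y)=\sgn(x-y)\int_C\dd{z}\,r(z)e^{-z|x-y|}.
\end{equation}
In $\Kb_{22}$ we omit the part where both $z$ and $w$ run around $-\alpha$. This matters only for $\alpha=0$: otherwise that part vanishes, because $\sigma(-\alpha,-\alpha)=0$. We write $\Kt_{i2}$ for the double integral in~\eqref{eq:K} with $j=2$, taken over $C_i\times C$. Next let $f_\pm(x)=\phi_\pm(-\alpha)e^{\alpha x}$ and
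\begin{equation}
\begin{aligned}
g_1(x)&=\int_C\dd{z}\,\phi_+(z)e^{-xz}\frac{z+\alpha}{2z}, &
g_2(x)&=\int_{C[\alpha]}\dd{z}\,\frac{\phi_-(z)e^{-xz}}{z-\alpha},\\
g_3(x)&=\int_C\dd{z}\,\frac{\phi_+(z)e^{-xz}}{z+\alpha}, &
g_4(x)&=\int_{C[\pm\alpha]}\dd{z}\,\frac{2z\,\phi_-(z)e^{-xz}}{(z-\alpha)(z+\alpha)^2},\\
\se(s)&=-f_+(s)\int_{C[\alpha]}\dd{z}\,\frac{\phi_-(z)e^{-sz}}{(z-\alpha)^2},\quad &
\sj(x)&=f_-(s)\Big[\frac{\sinh\alpha(x-s)}{\alpha}+(x-s)e^{\alpha(x-s)}\Big].
\end{aligned}
\end{equation}
Finally, set
\begin{equation}\label{eq:h}
h_1=\Kt_{22}f_++\varepsilon_1f_+-g_4-\sj,\qquad h_2=\Kt_{12}f_++g_3,\qquad
\bg=\begin{pmatrix}-g_1\\ g_2\end{pmatrix},\qquad \bh=\begin{pmatrix}h_2\\ h_1\end{pmatrix}.
\end{equation}
The components of the last two vectors are denoted by $\bg_i$ and $\bh_i$.

\begin{rem}\label{rem:dict}
These are the objects of~\cite[Section 2.3]{BFO20}, where $f_\pm,\se,\sj$ are called $f_\pm^{-\alpha},e^\alpha,j^\alpha$. The substitution $w\to-w$ turns our double integrals into the ones written there. For $\Kb_{22}$ one first splits $\frac{z-w}{(z+\alpha)(w+\alpha)}=\frac1{w+\alpha}-\frac1{z+\alpha}$.
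\end{rem}

We will need the following bounds. Choose $\mu_1,\mu_2$ with $|\alpha|<\mu_2<-\mu_1\le\inf_C\Re z$, and take the small circles inside $\{|z|\le\mu_2\}$. For $x\ge s$, the factor $|e^{-(x-s)z}|$ is at most $e^{\mu_1(x-s)}$ on $C$ and at most $e^{\mu_2(x-s)}$ on the circles. Likewise $\varepsilon_1(x,y)=\Or(e^{\mu_1|x-y|})$. Taking absolute values in the definitions gives, for $x,y\ge s$,
\begin{equation}\label{eq:bounds}
|\Kb_{ij}(x,y)|\le Me^{\mu_ix+\mu_jy},\qquad |\bg_i(x)|,\,|\bh_i(x)|\le Me^{\mu_ix},\qquad|\se(s)|\le M.
\end{equation}
The constant $M$ depends on $\phi_\pm$ only through upper bounds for
\begin{equation}\label{eq:norms}
\int_C|\phi_\pm(z)e^{-sz}|\,|dz|,\qquad\int_C|r(z)|\,|dz|,\qquad\sup_{|z|\le\mu_2}|\phi_\pm(z)|.
\end{equation}
Since $\mu_1+\mu_2<0$, the Fredholm Pfaffians and scalar products below make sense after the usual conjugation, see Appendix~\ref{sec:pf}.

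\begin{thm}[{\cite[Theorem 2.4]{BFO20}}]\label{thm:fin}
Let $\alpha\in(-1/2,1/2)$, $0\le n\le N-1$ and $s>0$. Then $\pf(J-\Kb)>0$ on $L^2(s,\infty)\times L^2(s,\infty)$, and
\begin{equation}\label{eq:main}
\Pb(L_{N,N-n}\le s)=\partial_s\left\{\pf(J-\Kb)\cdot\left[\se(s)-\braket{-g_1\quad g_2}{(\Id-J^{-1}\Kb)^{-1}\begin{pmatrix}-h_1\\ h_2\end{pmatrix}}\right]\right\}.
\end{equation}
\end{thm}

\subsection{Asymptotic result}

Let $\delta\in\R$ and $u>0$. Let $\mathcal C$ be the boundary of the region $\{|\arg\zeta|\le\pi/3,\ \Re\zeta\ge|\delta|+2\}$, oriented downwards. The limiting objects are given by the same formulas \eqref{eq:U}--\eqref{eq:h} after the replacements
\begin{equation}\label{eq:limitdata}
\phi_\pm(\zeta)\to e^{\zeta^3/3\mp u\zeta^2},\qquad\alpha\to\delta,\qquad C\to\mathcal C,\qquad s\to S.
\end{equation}
We call the resulting kernel $\Ab$ and mark the resulting functions with a superscript $\delta,u$. By Remark~\ref{rem:dict} they are those of~\cite[Section 2.4]{BFO20}, since $\mathcal C[A]$ is equivalent to a downward Airy contour passing to the left of $A$. The function $\sigma$ is bounded on $\mathcal C\times\mathcal C$, so~\eqref{eq:bounds} still holds, with $\mu_1=-|\delta|-2$ and $\mu_2=|\delta|+1$.

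\begin{thm}[{\cite[Theorem 2.7]{BFO20}}]\label{thm:asymp}
Let $\delta\in\R$ and $u>0$, and take $\alpha=\delta2^{-4/3}N^{-1/3}$ and $n=u2^{5/3}N^{2/3}+\Or(1)$. For every $S\in\R$ we have $\pf(J-\Ab)>0$ on $L^2(S,\infty)\times L^2(S,\infty)$, and
\begin{equation}
\lim_{N\to\infty}\Pb\left(\frac{L_{N,N-n}-4N+4u(2N)^{2/3}}{2^{4/3}N^{1/3}}\le S\right)=F^{(\delta,u)}_{0,\,\rm half}(S),
\end{equation}
where
\begin{equation}\label{eq:mainlimit}
F^{(\delta,u)}_{0,\,\rm half}(S)=\partial_S\left\{\pf(J-\Ab)\cdot\left[\se^{\delta,u}(S)-\braket{-g_1^{\delta,u}\quad g_2^{\delta,u}}{(\Id-J^{-1}\Ab)^{-1}\begin{pmatrix}-h_1^{\delta,u}\\ h_2^{\delta,u}\end{pmatrix}}\right]\right\}.
\end{equation}
\end{thm}

\section{Finite system: proof of Theorem~\ref{thm:fin}}\label{sec:finite}

For a number $\theta$ and a two-component function $\mathbf k$, consider the Pfaffian of size $2k+2$
\begin{equation}\label{eq:Pk}
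P_k[\theta,\mathbf k](x_1,\dots,x_k)=\pf\begin{pmatrix}0&\theta&\bg(x_j)^t\\ -\theta&0&\mathbf k(x_j)^t\\ -\bg(x_i)&-\mathbf k(x_i)&\Kb(x_i,x_j)\end{pmatrix}_{1\le i,j\le k}.
\end{equation}
It is linear in the pair $(\theta,\mathbf k)$. By a row and column operation, it does not change when a multiple of $\bg$ is added to $\mathbf k$. Define
\begin{equation}\label{eq:G}
G(s)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(s,\infty)^k}P_k[\se(s),\bh](x)\,dx.
\end{equation}
By Lemma~\ref{lem:border}, $G(s)$ is the expression in braces in~\eqref{eq:main} whenever $\pf(J-\Kb)\ne0$. Our aim is to show that $G(s)=\E(s-L_{N,N-n})_+$.

\subsection{The integrable model}

Let $m=N-n$ and $\mathcal D=\{(i,j):1\le j\le m,\ j\le i\le N\}$. For a non-negative array $\omega$ on $\mathcal D$, let $L(\omega)$ be its last passage time from $(1,1)$ to $(N,m)$. For vectors of length $m$ we write $|\lambda|=\sum_i\lambda_i$ and $\alt\lambda=\lambda_1-\lambda_2+\lambda_3-\cdots$, and $\nu\prec\lambda$ means $\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\lambda_m\ge\nu_m\ge0$.

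\begin{prop}[RSK; \cite{BR01a,SI04}, {\cite[Section 3]{BBCS18}}]\label{prop:RSK}
For every integer $\ell\ge0$,
\begin{equation}\label{eq:RSK}
\sum_{\substack{W\in\Z_{\ge0}^{\mathcal D}\\ L(W)\le\ell}}\ \prod_j(q_0q_j)^{W_{j,j}}\prod_{i>j}(q_iq_j)^{W_{i,j}}
=\sum_{\substack{\lambda^0\prec\dots\prec\lambda^n\\ \lambda^n_1\le\ell}}q_0^{\alt\lambda^0}\,s_{\lambda^n}(q_1,\dots,q_m)\prod_{l=1}^nq_{m+l}^{|\lambda^l|-|\lambda^{l-1}|},
\end{equation}
where the $\lambda^l$ are partitions with at most $m$ parts and $s_\lambda=\det[q_i^{\lambda_j+m-j}]/\prod_{i<j\le m}(q_i-q_j)$.
\end{prop}

For $q_i\in(0,1)$ and after normalization, this is the statement that geometric half-space LPP has the law of the first part under a Pfaffian Schur measure. Both sides are polynomials, so the $q_i$ may be arbitrary.

Given real numbers $a=(a_1,\dots,a_m)$, put $a_{m+1}=\dots=a_N=\frac12$ and define rates $c_{j,j}=a_j+\alpha$ and $c_{i,j}=a_i+a_j$ for $i>j$.

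\begin{lem}\label{lem:p}
There is a function $p$ on $\R_+^m$, independent of $a$ and $s$, with $|p(x)|\le|x|^{mn}e^{|\alpha||x|}$, such that for all $a\in\R^m$ and $s>0$,
\begin{equation}\label{eq:cube}
\prod_{i<j\le m}(a_i-a_j)\int_{L(\omega)\le s}e^{-\sum c_{i,j}\omega_{i,j}}\,d\omega=\int_{[0,s]^m}e^{-a\cdot x}p(x)\,dx.
\end{equation}
If all $a_i>|\alpha|$, then
\begin{equation}\label{eq:Z}
\int_{\R_+^m}e^{-a\cdot x}p(x)\,dx=Z(a):=\Pi(a)\prod_{i=1}^mb(a_i),\qquad b(z)=\frac1{(z+\alpha)(z+\frac12)^n}.
\end{equation}
\end{lem}

\begin{proof}
In~\eqref{eq:RSK} take $q_0=e^{-\epsilon\alpha}$, $q_i=e^{-\epsilon a_i}$, $\ell=\lfloor s/\epsilon\rfloor$, and multiply by $\epsilon^{m(n+1)}\prod_{i<j\le m}(q_j-q_i)$. Since $|\mathcal D|=m(n+1)+\binom m2$, both sides are Riemann sums over compact polytopes. As $\epsilon\to0$, the left side tends to the left side of~\eqref{eq:cube}. The right side tends to the integral of $\det[e^{-a_ix_j}]\,p(x)$ over $s>x_1>\dots>x_m>0$, where
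\[
p(x)=(-1)^{\binom m2}\int_{x^0\prec\dots\prec x^n=x}e^{-\alpha\alt x^0-(|x|-|x^0|)/2}\,dx^0\cdots dx^{n-1}.
\]
(For $n=0$ there is no integration.) Extending $p$ anti-symmetrically and expanding the determinant gives~\eqref{eq:cube}. The bound on $p$ holds because $0\le\alt x^0\le|x^0|\le|x|$. Letting $s\to\infty$ gives~\eqref{eq:Z}.
\end{proof}

\subsection{From integrable to stationary}\label{sec:generic}

To have simple poles, we assume until Section~\ref{sec:end} that
\begin{equation}\label{eq:generic}
\alpha\ne0,\qquad a_1=-\alpha,\qquad a_2,\dots,a_m\text{ are distinct real numbers inside }C.
\end{equation}
Accordingly, in the definitions of Section~\ref{sec:def} we use
\begin{equation}
\phi_+(z)=\left(\tfrac12+z\right)^n\prod_{j=2}^m\frac{a_j+z}{a_j-z},\qquad\phi_-(z)=\frac1{\phi_+(-z)}.
\end{equation}
Note that $\rho(z)=(\frac14-z^2)^{-n}$. Let $L$ be the last passage time when $\omega_{1,1}=0$ and the other weights are independent exponentials with rates $c_{i,j}>0$. For $a_2=\dots=a_m=\frac12$ we would recover~\eqref{eq:phi} and the stationary model.

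The corner has rate $c_{1,1}=0$ and lies on every path. Integrating over $\omega_{1,1}$ in~\eqref{eq:cube} therefore produces $(s-L)_+$, and we obtain
\begin{equation}\label{eq:start}
\E(s-L)_+=\frac1{Z^\circ}\int_{[0,s]^m}e^{-a\cdot x}p(x)\,dx,
\end{equation}
where $Z^\circ\ne0$ is the product $Z(a)$ with the factor $1/(a_1+\alpha)$ deleted.

\subsection{Laplace transform of the kernel}

We know $p$ through its Laplace transform, so we transform the kernel too. Put
\begin{equation}\label{eq:V}
V(v)=-U_2(-v)=-\frac1{2vU_1(v)}=b(v)\prod_{j=1}^m\sigma(a_j,v).
\end{equation}
Each of these expressions equals $1/((\alpha-v)\phi_+(v))$. The function $r$ is odd and rational, vanishes at infinity, and has residue $-\rho(\alpha)$ at both $\alpha$ and $-\alpha$. From the definitions,
\begin{equation}\label{eq:geps}
\bg_i(x)=\int_{C[\alpha]}\dd{z}\,U_i(z)\sigma(-\alpha,z)e^{-xz},\qquad\varepsilon(x,y)=\sgn(x-y)\int_{C_2}\dd{z}\,r(z)e^{-z|x-y|}.
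\end{equation}
The rational function $U_2$ vanishes at infinity and has all its poles inside $C_2$. Let $z\in C_2$, and let $v\neq z$ be such that $-v$ is outside $C_2$. Taking the two exterior residues, at $w=-v$ and $w=-z$, gives
\begin{equation}\label{eq:res}
\int_{C_2}\dd{w}\,\frac{U_2(w)\sigma(z,w)}{w+v}=V(v)\sigma(z,-v)-\frac{2zU_2(-z)}{v-z}.
\end{equation}

\begin{lem}\label{lem:laplace}
For $v,v'>1$,
\begin{align}
\int_0^\infty e^{-vy}g_2(y)\,dy&=V(v)\sigma(-\alpha,-v),\\
\int_0^\infty e^{-vy}\Kb_{12}(x,y)\,dy&=\int_C\dd{z}\,U_1(z)e^{-xz}\,V(v)\sigma(z,-v),\\
\int_0^\infty\!\!\int_0^\infty e^{-v'x-vy}\Kb_{22}(x,y)\,dx\,dy&=V(v')V(v)\sigma(-v',-v).
\end{align}
\end{lem}

\begin{proof}
The transform replaces $e^{-yw}$ by $1/(w+v)$. The first identity follows from~\eqref{eq:geps} by taking the only exterior residue, at $-v$. The second follows from~\eqref{eq:res}. There the last term integrates to zero over $C$, because $2zU_1(z)U_2(-z)=1$.

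For the third, \eqref{eq:res} shows that the double integral in $\Kb_{22}$ has transform
\begin{multline*}
\int_{C_2}\dd{z}\,\frac1{z+v'}\Big[U_2(z)V(v)\sigma(z,-v)-\frac{r(z)}{v-z}\Big]\\
=V(v')V(v)\sigma(-v',-v)+\frac{r(v)}{v+v'}-\frac1{v+v'}\int_{C_2}\dd{z}\,r(z)\Big[\frac1{v'+z}+\frac1{v-z}\Big].
\end{multline*}
Here the first term was evaluated by its exterior residues, at $-v'$ and $v$. By~\eqref{eq:geps}, the transform of $\varepsilon$ is
\[
\frac1{v+v'}\int_{C_2}\dd{z}\,r(z)\Big[\frac1{v'+z}-\frac1{v+z}\Big].
\]
In the sum all terms containing $r$ cancel, since the partial fraction expansion of the odd function $r$ reads $r(v)=\int_{C_2}\dd{z}\,r(z)\big[\frac1{v-z}+\frac1{v+z}\big]$.
\end{proof}

\subsection{Inclusion--exclusion}

Let $\bi=(i_0,\dots,i_k)$ range over the tuples of distinct elements of $\{1,\dots,m\}$ with $i_0=1$. Define $p_\bi(x_0,\dots,x_k)$ by putting $x_l$ in slot $i_l$ of $p$ and integrating each remaining slot $j$ over $\R_+$ against $e^{-a_jx}dx$. These integrals converge absolutely, since $a_j>|\alpha|$ for $j\ge2$. Now write $\Id_{[0,s]}=1-\Id_{(s,\infty)}$ in the slots $2,\dots,m$ of~\eqref{eq:start}. This gives the finite sum
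\begin{equation}\label{eq:IE}
\E(s-L)_+=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{[0,s]\times(s,\infty)^k}R_k(x)\,dx,\qquad R_k(x)=\frac1{Z^\circ}\sum_\bi p_\bi(x)\prod_{l=0}^ke^{-a_{i_l}x_l}.
\end{equation}
The next proposition is the heart of the proof. In it, $\Kb_{2\bullet}(x_0,\cdot)$ is the vector with components $\Kb_{21}(x_0,\cdot)$ and $\Kb_{22}(x_0,\cdot)$.

\begin{prop}\label{prop:key}
For every $k\ge0$ and almost every $x\in\R_+^{k+1}$,
\begin{equation}\label{eq:key}
R_k(x_0,\dots,x_k)=f_+(x_0)\,P_k\big[g_2(x_0),\Kb_{2\bullet}(x_0,\cdot)\big](x_1,\dots,x_k).
\end{equation}
\end{prop}

\begin{proof}
Label the rows and columns of the Pfaffian by $\ast,(2,x_0),(1,x_1),(2,x_1),\dots,(1,x_k),(2,x_k)$. The entry in column $(j,y)$ is $\bg_j(y)$ in row $\ast$, and $\Kb_{ij}(x,y)$ in row $(i,x)$. Cancel $e^{\alpha x_0}$ from both sides of~\eqref{eq:key}. For $l\ge1$, replace $x_l$ by a new variable $x_l'$ in the label $(1,x_l)$ and in the factor $e^{-a_{i_l}x_l}$. Both sides are continuous in $x'$, so it suffices to prove the resulting identity for each fixed $x'$ and almost every $x$. To do so we compare the Laplace transforms in $x_0,\dots,x_k$ at $v_0,\dots,v_k>1$.

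By~\eqref{eq:Z}, the left side has transform
\begin{equation}\label{eq:left}
\sum_\bi\frac{Z(a^\bi)}{Z^\circ}\prod_{l=1}^ke^{-a_{i_l}x_l'},
\end{equation}
where $a^\bi$ is $a$ with each $a_{i_l}$ replaced by $v_l$. Formula~\eqref{eq:Z} applies because $a_1$ is always replaced.

On the right side, each label occurs exactly once in each term of the Pfaffian. So we may transform entry by entry, and pull out the integral over $C$ attached to each label $(1,x_l')$. Extract the factors $U_1(z_l)e^{-x_l'z_l}$ and $V(v_l)$. By~\eqref{eq:K}, \eqref{eq:geps} and Lemma~\ref{lem:laplace}, what remains is the matrix of $\sigma$ at the points $-\alpha,-v_0,z_1,-v_1,\dots,z_k,-v_k$. Schur's identity~\eqref{eq:Schur} then gives the transform
\[
\phi_+(-\alpha)\prod_{l=0}^kV(v_l)\int_{C^k}\Pi(-\alpha,-v_0,z_1,-v_1,\dots,z_k,-v_k)\prod_{l=1}^kU_1(z_l)e^{-x_l'z_l}\dd{z_l}.
\]
The only poles inside $C$ are the simple poles $a_2,\dots,a_m$ of $U_1$, and $\Pi$ vanishes when two of the $z_l$ coincide. So this is also a sum over $\bi$. It agrees with~\eqref{eq:left} term by term provided that
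\begin{equation}\label{eq:ratio}
\frac{Z(a^\bi)}{Z^\circ}=\Pi(a_{i_0},-v_0,\dots,a_{i_k},-v_k)\;\phi_+(-\alpha)\prod_{l=0}^kV(v_l)\prod_{l=1}^k\Res_{a_{i_l}}U_1.
\end{equation}

To prove~\eqref{eq:ratio}, we first check that
\begin{equation}\label{eq:Piratio}
\frac{\Pi(a^\bi)}{\Pi(a)}=\Pi(a_{i_0},-v_0,\dots,a_{i_k},-v_k)\prod_{l=0}^k\frac{\prod_{j}\sigma(a_j,v_l)}{\prod_{j\ne i_l}\sigma(a_j,a_{i_l})},
\end{equation}
with $j$ running over $\{1,\dots,m\}$. On the right, the factors involving only one replaced entry $c\to v$ give $\sigma(c,-v)\sigma(c,v)=1$. A replaced and an unchanged entry give $\sigma(a_j,v)/\sigma(a_j,c)$. Two replaced entries $c\to v$ and $c'\to v'$ give
\[
\frac{\sigma(c,c')\sigma(v,v')}{\sigma(c,v')\sigma(v,c')}\cdot\frac{\sigma(c',v)}{\sigma(c',c)}\cdot\frac{\sigma(c,v')}{\sigma(c,c')}=\frac{\sigma(v,v')}{\sigma(c,c')}.
\]
These are exactly the factors on the left. Now include the factors $b$. By~\eqref{eq:V}, the $l$-th numerator in~\eqref{eq:Piratio} becomes $V(v_l)$. For $l\ge1$ the denominator becomes $1/\Res_{a_{i_l}}U_1$, again by~\eqref{eq:V}. For $l=0$, where $1/(a_1+\alpha)$ is deleted, it becomes $(\frac12+a_1)^{-n}\prod_{j\ge2}\sigma(a_j,a_1)=1/\phi_+(-\alpha)$. This proves~\eqref{eq:ratio}.
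\end{proof}

The same computation identifies the Pfaffian without the border, as in~\cite[Remark 2.5]{BFO20}. Let $L'$ be the last passage time from $(2,2)$ to $(N,m)$ when the diagonal rates are changed to $a_j-\alpha$, with $L'=0$ if $m=1$.

\begin{lem}\label{lem:hom}
We have $\pf(J-\Kb)=\Pb(L'\le s)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:p} to $(a_2,\dots,a_m)$ with $-\alpha$ in place of $\alpha$, and use inclusion--exclusion in all slots. The function $b(v)$ is replaced by $-b(v)\sigma(a_1,v)$. This restores the missing factor $j=1$ in each numerator and denominator of~\eqref{eq:Piratio}, and the two signs cancel. Hence the proof of Proposition~\ref{prop:key} applies with the index $l=0$, the factor $\phi_+(-\alpha)$ and the labels $\ast,(2,x_0)$ removed. It shows that the $k$-th integrand is $\pf[\Kb(x_i,x_j)]_{1\le i,j\le k}$.
\end{proof}

\subsection{Integration of the first variable}

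\begin{lem}\label{lem:first}
Let $\gamma=(1-f_+(s)f_-(s))/(2\alpha)$. For $x>s$ and $i=1,2$,
\begin{equation}
\int_0^sf_+(y)g_2(y)\,dy=\se(s),\qquad\int_0^sf_+(y)\Kb_{2i}(y,x)\,dy=\bh_i(x)+\gamma\,\bg_i(x).
\end{equation}
\end{lem}

\begin{proof}
We insert
\[
\int_0^sf_+(y)e^{-yw}\,dy=\frac{f_+(0)}{w-\alpha}-\frac{f_+(s)e^{-sw}}{w-\alpha}
\]
into the contour integrals. In $g_2$ the endpoint $s$ gives $\se(s)$. The endpoint $0$ gives zero, since $\phi_-(w)/(w-\alpha)^2$ is $\Or(w^{-2})$ and has no exterior pole. In $\Kb_{2i}(y,x)=-\Kb_{i2}(x,y)$ there are three contributions. Put $t=x-s$.

\emph{(a) Double integral, endpoint $0$.} By~\eqref{eq:res} with $v=-\alpha$, and since $f_+(0)V(-\alpha)=1/(2\alpha)$, this is
\[
\int_{C_i}\dd{z}\,U_i(z)e^{-xz}\,\frac{\sigma(\alpha,z)}{2\alpha}-f_+(0)\int_{C_i}\dd{z}\,\frac{2zU_i(z)U_2(-z)}{z+\alpha}e^{-xz}.
\]
The second integral vanishes for $i=1$. The first integrand is regular at $\alpha$, so we may add a circle there and then split $\frac{\sigma(\alpha,z)}{2\alpha}=\frac{\sigma(-\alpha,z)}{2\alpha}+\frac{2z}{z^2-\alpha^2}$. We obtain
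\[
\frac{\bg_1(x)}{2\alpha}+g_3(x)\quad(i=1),\qquad\frac{\bg_2(x)}{2\alpha}-g_4(x)-f_+(0)\int_{C_2}\dd{z}\,\frac{r(z)e^{-xz}}{z+\alpha}\quad(i=2).
\]

\emph{(b) Double integral, endpoint $s$.} The part $w\in C$ is $(\Kt_{i2}f_+)(x)$. By~\eqref{eq:geps}, the residue at $w=-\alpha$ is
\[
-\frac{f_+(s)f_-(s)}{2\alpha}\int_C\dd{z}\,U_i(z)\sigma(-\alpha,z)e^{-xz}=-\frac{f_+(s)f_-(s)}{2\alpha}\,\bg_i(x)+\Id_{i=2}\,f_-(s)\frac{e^{-\alpha t}}{2\alpha}.
\]
Adding (a) and (b) proves the case $i=1$.

\emph{(c) The term $\varepsilon$, for $i=2$.} As $y<x$, formula~\eqref{eq:geps} gives
\[
f_+(0)\int_{C_2}\dd{z}\,\frac{r(z)e^{-xz}}{z+\alpha}-f_+(s)\int_{C_2}\dd{z}\,\frac{r(z)e^{-tz}}{z+\alpha}.
\]
The first term cancels the integral left over in (a). We compare the second with
\[
(\varepsilon_1f_+)(x)=f_+(s)\int_C\dd{z}\,r(z)\Big[\frac{e^{\alpha t}-e^{-tz}}{z+\alpha}-\frac{e^{\alpha t}}{z-\alpha}\Big].
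\]
Since $r$ is odd, $\int_C\dd{z}\,r(z)\big[\frac1{z+\alpha}-\frac1{z-\alpha}\big]$ is the sum of the residues of $r(z)/(z+\alpha)$ at $\pm\frac12$. This is minus the sum of its residues at $\pm\alpha$. Hence the second term, with its sign, equals
\[
(\varepsilon_1f_+)(x)+f_+(s)\Big[\Res_{z=-\alpha}r(z)\frac{e^{\alpha t}-e^{-tz}}{z+\alpha}+\Res_{z=\alpha}\frac{r(z)e^{\alpha t}}{z+\alpha}\Big]
=(\varepsilon_1f_+)(x)-f_-(s)\Big[te^{\alpha t}+\frac{e^{\alpha t}}{2\alpha}\Big],
\]
where we used $\rho(\alpha)f_+=f_-$. The explicit exponentials here and in (b) add up to $-\sj(x)$. The total is $h_1+\gamma\bg_2$, as claimed.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Insert~\eqref{eq:key} in~\eqref{eq:IE} and integrate over $x_0$. By linearity and Lemma~\ref{lem:first}, the $k$-th integrand becomes $P_k[\se(s),\bh+\gamma\bg]=P_k[\se(s),\bh]$. Together with Lemma~\ref{lem:hom} this gives, under assumption~\eqref{eq:generic},
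\begin{equation}\label{eq:two}
\E(s-L)_+=G(s),\qquad\Pb(L'\le s)=\pf(J-\Kb).
\end{equation}
Now let $a_2,\dots,a_m\to\frac12$, and afterwards let $\alpha\to0$ to cover that value too. The left sides are continuous in the rates. On the right sides the contours can be kept fixed, using for small $\alpha$ one fixed circle around $0$ in place of the small circles. All entries are then continuous in the parameters and satisfy~\eqref{eq:bounds} uniformly. By dominated convergence, with the bound~\eqref{eq:Hadamard}, the identities~\eqref{eq:two} hold for the stationary model and every $\alpha\in(-1/2,1/2)$.

In particular $\pf(J-\Kb)>0$ for $s>0$, so Lemma~\ref{lem:border} applies. Finally, $\E(s-L)_+=\int_0^s\Pb(L\le t)\,dt$ and $L$ has no atom in $(0,\infty)$. Differentiating gives~\eqref{eq:main}.
\end{proof}

\section{Large time asymptotics: proof of Theorem~\ref{thm:asymp}}\label{sec:asymp}

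Let $\kappa=2^{4/3}N^{1/3}$ and $s_N=4N-u\kappa^2$. Then $\alpha=\delta/\kappa$ and $2n=u\kappa^2+\Or(1)$, and the random variable in the theorem is $\chi_N=(L_{N,N-n}-s_N)/\kappa$. Set
\begin{equation}
\phi_\pm^N(\zeta)=2^{\pm n}e^{-s_N\zeta/\kappa}\phi_\pm(\zeta/\kappa).
\end{equation}
A superscript $N$ marks the objects built from $(\phi^N_\pm,\delta,\mathcal C,S)$ in place of $(\phi_\pm,\alpha,C,s)$.

\begin{lem}\label{lem:scale}
Fix $S\in\R$ and let $s=s_N+\kappa S$. For large $N$,
\begin{equation}
G^N(S)=\E(S-\chi_N)_+,\qquad\pf(J-\Kb^N)=\Pb(L'\le s).
\end{equation}
\end{lem}

\begin{proof}
Substitute $z=\zeta/\kappa$ and $x=s_N+\kappa X$, and likewise for $w$ and $y$. For large $N$ we have $s>0$. The integrands are then rational functions times exponentials that decay in the region bounded by $\mathcal C$, and their only possible pole in that region is $\kappa/2$. So $\kappa C$ can be opened up to $\mathcal C$. With $d_1=2^{-n}/\kappa$ and $d_2=2^n$, the definitions give
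\[
\Kb_{ij}=d_id_j\Kb^N_{ij},\qquad\bg_i=d_i\bg_i^N,\qquad\bh_i=\kappa d_i\bh_i^N,\qquad\se=\kappa\,\se^N.
\]
Since $d_1d_2\,dx=dX$, the Fredholm Pfaffian is unchanged and $G(s)=\kappa G^N(S)$. Now use~\eqref{eq:two}.
\end{proof}

\begin{lem}\label{lem:est}
We have $\phi_\pm^N(\zeta)\to e^{\zeta^3/3\mp u\zeta^2}$ locally uniformly in $\mathbb C$. For each $B>0$ there is an $M$ such that, for all large $N$ and all $\zeta\in\mathcal C$,
\begin{equation}
|\phi_\pm^N(\zeta)|\le Me^{-B|\zeta|},\qquad|\rho^N(\zeta)|\le M|\zeta|^{-2}.
\end{equation}
\end{lem}

\begin{proof}
Let $z=\zeta/\kappa$ and $\psi(z)=\log\frac{1+2z}{1-2z}-4z=\frac{16}3z^3+\Or(z^5)$. Then
\[
\log\phi_\pm^N(\zeta)=\big(N-1-\tfrac n2\big)\psi(z)\pm\tfrac n2\log(1-4z^2)+(u\kappa^2-2n-4)z.
\]
The last coefficient is bounded and $\kappa^3=16N$, which gives the convergence.

It remains to prove the bounds on the rays $z=te^{\pm\I\pi/3}$. There $|1-4z^2|^2=1+4t^2+16t^4$, and $\psi'(z)=16z^2/(1-4z^2)$ yields
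\[
\frac d{dt}\Re\psi(te^{\pm\I\pi/3})=-\frac{16t^2(1+2t^2)}{1+4t^2+16t^4}.
\]
Thus $\Re\psi\le-c_1\min\{t^3,t\}$ and $0\le\log|1-4z^2|\le c_2\min\{t^2,t\}$, where the $c_i$ denote positive constants. For large $N$ it follows that $\log|\phi_\pm^N(\zeta)|$ is at most $-c_3|\zeta|^3+c_4(1+|\zeta|^2)$ if $|\zeta|\le\kappa$, and at most $-c_3\kappa^2|\zeta|$ if $|\zeta|\ge\kappa$. This gives the first bound. For the second, Bernoulli's inequality gives
\[
|\rho^N(\zeta)|=|1-4z^2|^{-n}\le(1+4t^2)^{-n/2}\le(1+2n|\zeta|^2/\kappa^2)^{-1},
\]
and $2n/\kappa^2\to u>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Let $\mathcal G(S)$ be the series~\eqref{eq:G} for the data~\eqref{eq:limitdata}, and let $D(S)=\pf(J-\Ab)$. Apply Lemma~\ref{lem:est} with $B=|S|+1$. The quantities~\eqref{eq:norms} stay bounded, so~\eqref{eq:bounds} holds uniformly in $N$. By dominated convergence, $\Kb^N,\bg^N,\bh^N,\se^N$ converge pointwise to the limiting objects. Hence, by~\eqref{eq:Hadamard},
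\begin{equation}\label{eq:conv}
G^N(S)\to\mathcal G(S),\qquad\pf(J-\Kb^N)\to D(S)\qquad\text{for every }S\in\R.
\end{equation}

Both limits are entire functions of $S$. To see this, shift every variable in $(S,\infty)$ by $S$, including those in the products~\eqref{eq:h}, so that all integrals run over $\R_+$. The kernels $\varepsilon_0,\varepsilon_1$ are unchanged. Because $e^{\zeta^3/3\mp u\zeta^2}$ decays faster than any exponential on $\mathcal C$, every entry is entire in $S$ and satisfies~\eqref{eq:bounds} locally uniformly for $S\in\mathbb C$. So the two series converge locally uniformly.

By Lemma~\ref{lem:scale} and~\eqref{eq:conv}, $D$ is non-negative and non-decreasing on $\R$. If it had a real zero, it would vanish on a half-line and hence everywhere. But $D(S)\to1$ as $S\to\infty$ by~\eqref{eq:Hadamard}. Therefore $D>0$, and by Lemma~\ref{lem:border} the expression in braces in~\eqref{eq:mainlimit} is $\mathcal G(S)$.

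Finally, Lemma~\ref{lem:scale} gives, for $\eta>0$ and large $N$,
\[
\frac{G^N(S)-G^N(S-\eta)}\eta\le\Pb(\chi_N\le S)\le\frac{G^N(S+\eta)-G^N(S)}\eta.
\]
Letting $N\to\infty$ and then $\eta\to0$ shows that $\Pb(\chi_N\le S)\to\mathcal G'(S)$.
\end{proof}

\begin{rem}
No mass is lost in the limit. Since $\mathcal G\ge0$, the monotone function $\mathcal G'\ge0$ tends to $0$ at $-\infty$. For $S\ge0$ the bounds~\eqref{eq:bounds} on the kernel and on the two vectors hold with a constant independent of $S$, and the residue at $\delta$ gives $\se^{\delta,u}(S)=S-\delta(2u+\delta)+o(1)$. The terms with $k\ge1$ in~\eqref{eq:G} then sum to $\Or(Se^{-S})$ as $S\to\infty$, so $\mathcal G'$ tends to $1$ at $+\infty$.
\end{rem}

\appendix

\section{On Pfaffians}\label{sec:pf}

Schur's identity (see e.g.~\cite[Section 2]{Ste90}) states that
\begin{equation}\label{eq:Schur}
\pf[\sigma(z_i,z_j)]_{1\le i,j\le2k}=\Pi(z_1,\dots,z_{2k}).
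\end{equation}
The Fredholm Pfaffian of an anti-symmetric $2\times2$ kernel $K$ on $(s,\infty)$ is
\begin{equation}
\pf(J-K)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(s,\infty)^k}\pf[K(x_i,x_j)]_{1\le i,j\le k}\,dx.
\end{equation}
It satisfies $\pf(J-K)^2=\det(\Id-J^{-1}K)$, the determinant being defined by its Fredholm series, whenever both series converge absolutely; see~\cite[Section 8]{Ra00} and~\cite[Appendix B]{OQR17}.

Assume~\eqref{eq:bounds} with $\mu_1+\mu_2<0$ and $M\ge1$. Hadamard's inequality and $\pf^2=\det$ give
\begin{equation}\label{eq:Hadamard}
\big|\pf[\Kb(x_i,x_j)]_{1\le i,j\le k}\big|,\ \big|P_k[\se(s),\bh](x)\big|\ \le\ (2k+2)^{(k+1)/2}M^{k+1}\prod_{l=1}^ke^{(\mu_1+\mu_2)x_l}.
\end{equation}
After integration and division by $k!$ this is summable, so it dominates both $\pf(J-\Kb)$ and~\eqref{eq:G}.

Multiply first components by $e^{(\mu_2-\mu_1)x/2}$ and second components by $e^{-(\mu_2-\mu_1)x/2}$. This conjugation changes neither $J$ nor any of the Pfaffians. It makes $\Kb,\bg,\bh$ decay exponentially in each variable, so that classical Fredholm theory applies. Inverses are understood after this conjugation.

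\begin{lem}\label{lem:border}
Assume~\eqref{eq:bounds} and $\pf(J-\Kb)\ne0$. Then $\Id-J^{-1}\Kb$ is invertible and
\begin{equation}
G(s)=\pf(J-\Kb)\Big[\se(s)-\braket{\bg}{(\Id-J^{-1}\Kb)^{-1}J^{-1}\bh}\Big],\qquad\text{where }J^{-1}\bh=\begin{pmatrix}-h_1\\ h_2\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
The Fredholm determinant of $\Id-J^{-1}\Kb$ is non-zero, so $A=(\Id-J^{-1}\Kb)^{-1}J^{-1}=(J-\Kb)^{-1}$ exists. Both sides of the claim are affine in the number $\theta=\se(s)$, so we may assume $\theta\ne0$. Let $Q=\ketbra{\bh}{\bg}-\ketbra{\bg}{\bh}$. Eliminating the upper left $2\times2$ block in~\eqref{eq:Pk} gives $P_k[\theta,\bh]=\theta\pf[(\Kb+\theta^{-1}Q)(x_i,x_j)]$. Hence $G(s)=\theta\pf(J-\Kb-\theta^{-1}Q)$.

Since $A$ is anti-symmetric, $\braket{\bg}{A\bg}=\braket{\bh}{A\bh}=0$ and $\braket{\bh}{A\bg}=-\braket{\bg}{A\bh}$. So for all $t$,
\[
\pf(J-\Kb-tQ)^2=\det(\Id-J^{-1}\Kb)\det(\Id-tAQ)=\pf(J-\Kb)^2\big(1-t\braket{\bg}{A\bh}\big)^2.
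\]
Both sides are squares of entire functions of $t$, and these functions have the same non-zero value at $t=0$. They are therefore equal. Taking $t=1/\theta$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agg15} A.~Aggarwal, \emph{Correlation functions of the Schur process through Macdonald difference operators}, J. Combin. Theory Ser. A \textbf{131} (2015), 88--118.

\bibitem{BBCS18} J.~Baik, G.~Barraquand, I.~Corwin and T.~Suidan, \emph{Pfaffian Schur processes and last passage percolation in a half-quadrant}, Ann. Probab. \textbf{46} (2018), 3015--3089.

\bibitem{BFP10} J.~Baik, P.~L.~Ferrari and S.~P\'ech\'e, \emph{Limit process of stationary TASEP near the characteristic line}, Comm. Pure Appl. Math. \textbf{63} (2010), 1017--1070.

\bibitem{BR00} J.~Baik and E.~M.~Rains, \emph{Limiting distributions for a polynuclear growth model with external sources}, J. Stat. Phys. \textbf{100} (2000), 523--541.

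\bibitem{BR01a} J.~Baik and E.~M.~Rains, \emph{Algebraic aspects of increasing subsequences}, Duke Math. J. \textbf{109} (2001), 1--65.

\bibitem{BR01b} J.~Baik and E.~M.~Rains, \emph{The asymptotics of monotone subsequences of involutions}, Duke Math. J. \textbf{109} (2001), 205--281.

\bibitem{BKL20} G.~Barraquand, A.~Krajenbrink and P.~Le~Doussal, \emph{Half-space stationary Kardar--Parisi--Zhang equation}, J. Stat. Phys. \textbf{181} (2020), 1149--1203.

\bibitem{BFO20} D.~Betea, P.~L.~Ferrari and A.~Occelli, \emph{Stationary half-space last passage percolation}, Comm. Math. Phys. \textbf{377} (2020), 421--467; arXiv:1905.08582.

\bibitem{BFO22} D.~Betea, P.~L.~Ferrari and A.~Occelli, \emph{The half-space Airy stat process}, Stochastic Process. Appl. \textbf{146} (2022), 207--263.

\bibitem{BoR05} A.~Borodin and E.~M.~Rains, \emph{Eynard--Mehta theorem, Schur process, and their Pfaffian analogs}, J. Stat. Phys. \textbf{121} (2005), 291--317.

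\bibitem{EFL25} E.~Emrah, P.~L.~Ferrari and M.~Liu, \emph{Critical fluctuations of last passage percolation with thick boundaries}, arXiv:2508.12734.

\bibitem{FS06} P.~L.~Ferrari and H.~Spohn, \emph{Scaling limit for the space-time covariance of the stationary totally asymmetric simple exclusion process}, Comm. Math. Phys. \textbf{265} (2006), 1--44.

\bibitem{Gho19} P.~Ghosal, \emph{Correlation functions of the Pfaffian Schur process using Macdonald difference operators}, SIGMA \textbf{15} (2019), 092.

\bibitem{IS13} T.~Imamura and T.~Sasamoto, \emph{Stationary correlations for the 1D KPZ equation}, J. Stat. Phys. \textbf{150} (2013), 908--939.

\bibitem{OZ26} A.~Occelli and J.~Zeng, \emph{Stationary half-space geometric last passage percolation without random shift}, arXiv:2610.30739.

\bibitem{OQR17} J.~Ortmann, J.~Quastel and D.~Remenik, \emph{A Pfaffian representation for flat ASEP}, Comm. Pure Appl. Math. \textbf{70} (2017), 3--89.

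\bibitem{Ra00} E.~M.~Rains, \emph{Correlation functions for symmetrized increasing subsequences}, arXiv:math/0006097.

\bibitem{SI04} T.~Sasamoto and T.~Imamura, \emph{Fluctuations of the one-dimensional polynuclear growth model in half-space}, J. Stat. Phys. \textbf{115} (2004), 749--803.

\bibitem{Ste90} J.~R.~Stembridge, \emph{Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. \textbf{83} (1990), 96--131.

\bibitem{Ze25} J.~Zeng, \emph{Stationary half-space geometric last passage percolation}, arXiv:2507.11887.

\bibitem{ZZ26} J.~Zeng and X.~Zhang, \emph{Stationary log-gamma polymer in half-space}, arXiv:2602.19500.

\end{thebibliography}

\end{document}
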